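\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\pp}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\large\bf All Local Conservation Laws of\\[2mm]
Higher-Order Nonlinear Schr\"odinger Equations}
\vglue 1in
{\bf ABSTRACT}\\[.2in]
\end{center}
All local conservation laws of the higher-order nonlinear Schr\"odinger equation with
nonzero third-order dispersion, and of its $U(N)$-invariant coupled versions, are determined
for arbitrary cubic couplings. The densities may have any differential order and may depend
explicitly on the coordinates. For a single mode, the energy is the only conserved charge when
the Raman term is present. Without that term there are between two and five independent charges,
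except in the Hirota and the Sasa-Satsuma cases. For two or more modes, exactly three systems
have infinitely many charges, and we give their complete lists. We also find an exceptional
coupled system which conserves a charge quadratic in the second derivatives and nevertheless
has only four conservation laws.
\end{titlepage}

A femtosecond pulse in an optical fiber is subject to third-order dispersion, self-steepening
and Raman scattering, none of which is contained in the nonlinear Schr\"odinger equation (NSE).
The equation which includes them \cite{KH} is integrable at the couplings found by Hirota
\cite{Hirota} and by Sasa and Satsuma \cite{SS}. These couplings are singled out by prolongation
structures \cite{NR} and by the Painlev\'e test \cite{Sak}, and coupled equations have been
classified by the same test \cite{ST} and by higher symmetries \cite{SW}.
Kim, Park and Shin \cite{KPS} constructed infinitely many charges of the integrable coupled
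equations from a Lax pair, and showed that the second and the third charge of the NSE are
generally destroyed by the higher-order terms. One may then ask whether other charges take their
place, and whether the Lax pair supplies all the charges in the integrable cases.
Partial answers are known. Laurey \cite{Laurey} found a charge containing first derivatives
for general real couplings. Anco, Mohiuddin and Wolf \cite{AMW} classified the densities of order
at most two for the single-mode complex modified Korteweg-de Vries (mKdV) equations.
Recently Masaki \cite{Masaki} classified the two-component NSE systems, without higher-order terms,
which have a fourth charge. In each of these works the order of the charge is fixed in advance.

In this paper, we answer both questions with no restriction on the order, for any number of modes
and any values of the couplings. We first show that a conservation law is fixed by its linear and
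quadratic parts. We then find which quadratic parts are compatible with the resonances of four
and of six waves. The six-wave obstruction is calculated in closed form as a function of the order,
and this allows all orders to be treated at once. The tools are the linearized equation for
multipliers \cite{MSS}, the symbolic calculus of Gel'fand and Dikii \cite{GD} in the way it was
used for symmetries by Sanders and Wang \cite{SaW}, and the observation of Zakharov and Schulman
\cite{ZS} that an additional charge constrains resonant interactions.

We begin by describing the answer for a single mode,
\begin{equation}
\pb\psi=i(\gamma_1\pp^2\psi+\gamma_2|\psi|^2\psi)+\pp^3\psi
+\gamma_4\pp(|\psi|^2\psi)+\gamma_5\pp(|\psi|^2)\psi .
\label{hnls}
\end{equation}
As in \cite{KPS}, $\pb=\pp/\pp\bar z$ and $\pp=\pp/\pp z$ refer to the distance and the retarded
time. The third-order dispersion has been scaled to one, $\gamma_1,\gamma_2,\gamma_4$ are real,
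and $\im\gamma_5$ is the Raman coefficient. We assume that the equation is nonlinear and set
$\kappa=\gamma_2-\gamma_1\gamma_4/3$. If $\im\gamma_5\neq0$, the energy $\int|\psi|^2dz$ turns out
to be the only local charge. If $\gamma_5$ is real, there are infinitely many charges in the Hirota
case ($\kappa=0$, $\gamma_5=-\gamma_4$) and in the Sasa-Satsuma case ($\kappa=0$,
$\gamma_5=-\gamma_4/2$). For every other real $\gamma_5$, the charges are the energy, Laurey's
charge, and only the following ones: the Hamiltonian if $\gamma_5=-\gamma_4$, a first moment if
$\kappa=0$, and the real and imaginary parts of
\[
\int\psi\,\exp\left[ikz+i(\gamma_1k^2-k^3)\bar z\right]dz,\qquad k=\gamma_2/\gamma_4,
\]
if $\gamma_5=0\neq\gamma_4$. Their number is thus between two and five.

These statements are special cases of a result for $N$ coupled modes. For a column vector
$\psi\in\mathbb C^N$, consider
\begin{equation}
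\pb\psi=i(\gamma_1\pp^2\psi+\gamma_2|\psi|^2\psi)+\pp^3\psi+a|\psi|^2\pp\psi
+b(\psi^\dagger\pp\psi)\psi+c(\pp\psi^\dagger\,\psi)\psi ,
\label{vhnls}
\end{equation}
which contains every $U(N)$-invariant cubic term with at most one derivative. The point
transformation $\psi=u\exp[-i(\gamma_1z/3+2\gamma_1^3\bar z/27)]$,
$x=z+\gamma_1^2\bar z/3$, $t=\bar z$ brings it to the form
\begin{equation}
u_t=u_{xxx}+a|u|^2u_x+b(u^\dagger u_x)u+c(u_x^\dagger u)u+d|u|^2u ,
\label{main}
\end{equation}
with $d=i[\gamma_2-\gamma_1(a+b-c)/3]$. From now on $a,b,c,d$ are arbitrary complex numbers,
not all zero. For $N=1$ only the sum $\alpha=a+b$ matters, and we adopt the convention $a=b$.
Eq.~(\ref{hnls}) then has $\alpha=2\gamma_4+\gamma_5$, $c=\gamma_4+\gamma_5$ and $d=i\kappa$.
We say that the couplings are of \emph{real type} if $a,b,c$ are real and $\re d=0$.

A density $\rho$ is a smooth complex-valued function of $x$, $t$, $u$, $u^*$ and finitely many
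$x$-derivatives, defined for all values of its arguments. We write $D$ and $D_t$ for the total
derivatives, and $\rho\simeq\rho'$ if $\rho-\rho'$ is $D$ of such a function. The density is
conserved if $D_t\rho\simeq0$ by virtue of Eq.~(\ref{main}), and it is trivial if $\rho\simeq0$.
A polynomial $f(\xi)$ is called \emph{admissible} if $u^\dagger f(D)u$ is the quadratic part of a
conserved density which is $U(N)$-invariant and has no explicit dependence on $x,t$.
We also set
\[
H=|u_x|^2-\tfrac16(a+b+c)|u|^4 .
\]
Our result is that, \emph{up to trivial densities, the conserved densities of Eq.~(\ref{main}) are
exactly the linear combinations of those in the following two lists.}

The first list has one invariant density for each admissible $f$. The constants are admissible if
and only if $\im(a+b-c)=\re d=0$. No other polynomial is admissible unless the couplings are of real
type. For real type, the admissible polynomials are spanned by the entries in the first applicable
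row of the table
\begin{equation}
\begin{array}{lll}
\mbox{Hirota} & d=c=0,\ a=b & 1,\xi,\xi^2,\xi^3,\dots\\
\mbox{vector mKdV} & d=b=c=0,\ N\ge2 & \xi;\ 1,\xi^2,\xi^4,\dots\\
\mbox{Sasa-Satsuma} & d=0,\ a=2b=2c\ \ (\alpha=3c\mbox{ if }N=1) & 1,\xi^2,\xi^4,\dots\\
\mbox{exceptional} & d=0,\ a=4c,\ b=-c,\ N\ge2 & 1,\xi^2,\xi^4\\
 & d=c=0 & 1,\xi,\xi^2\\
 & c=0,\ a=b & 1,\xi,\xi^3\\
 & \mbox{all other cases} & 1,\ c\xi^2-d\xi .
\end{array}
\label{table}
\end{equation}
The second list consists of the following densities, each present exactly under the condition shown,
together with their complex conjugates:
\begin{equation}
\begin{array}{lll}
\mbox{(i)} & u_j^*u_k & N\ge2,\ a=a^*=b+c^*,\ \re d=0\\
\mbox{(ii)} & u_j^*(aD+d)u_k & N\ge2,\ b=c=0,\ a=a^*\ne0,\ \re d=0\\
\mbox{(iii)} & u_ju_k & d=0,\ a=2b=2c\ \ (\alpha=3c\mbox{ if }N=1)\\
\mbox{(iv)} & u_jDu_k-u_kDu_j & N\ge2,\ b=c=d=0\\
\mbox{(v)} & u_j\exp(\lambda x+\lambda^3t),\ \lambda=d/c & a=b=c\ne0\\
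\mbox{(vi)} & x|u|^2-3tH & \mbox{real type},\ d=0 .
\end{array}
\label{list}
\end{equation}
The traces of (i) and (ii) already belong to the first list. Many of these densities are known
individually; see in particular \cite{AMW} for $N=1$, $d=0$ and \cite{TW} for the integrable
systems. The new assertion is that there are no others. The exceptional row also appears to be new.

We now turn to the proof, and start with the reduction to quadratic densities. Let
$\phi\in\mathbb R^{2N}$ collect the real and imaginary parts of $u$, so that Eq.~(\ref{main}) reads
$\phi_t=\phi_{xxx}+{\cal A}(\phi)\phi_x+{\cal B}(\phi)$. The linearization of the right-hand side is
an operator $M=D^3+{\cal A}D+{\cal C}$ with polynomial coefficients. We use three standard facts
about the variational derivative $G=\delta\rho/\delta\phi$ \cite{Olver}: $\rho$ is trivial if and
only if $G=0$; $\rho\simeq\int_0^1\phi\cdot G[s\phi]\,ds$; and $\rho$ is conserved if and only if
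$D_tG+M^TG=0$, where $M^T$ is the formal transpose. Let $S=\sum_{k=0}^ms_kD^k$ be the linearization
of $G$. Since the coefficients of $M^T$ depend only on $\phi$ and $\phi_x$, linearizing the last
equation gives
\begin{equation}
D_tS+SM+M^TS=\mbox{an operator of order at most one}.
\label{formal}
\end{equation}
The coefficient of $D^{m+2}$ gives $Ds_m=0$, so that $s_m$ depends on $t$ alone.
For $0\le k<m$, the coefficient of $D^{k+2}$ expresses $3Ds_k$ through $s_{k+1},\dots,s_m$ and their
total derivatives, linearly and with polynomial coefficients. If $Ds$ is a polynomial in $x$ and the
fields, with coefficients depending on $t$, then so is $s$, by the homotopy formula for $D$
\cite{Olver}. By descending induction all the $s_k$ are such polynomials. Hence $\rho$ may be taken
polynomial in the fields.

If $S\neq0$, its leading coefficient does not depend on the fields, and therefore
$L=S|_{\phi=0}$ is not zero. The quadratic part of $\rho$ is $\frac12\phi\cdot L\phi$ up to a trivial
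term. Thus a conserved density with trivial quadratic part has $S=0$ and is linear. Since
Eq.~(\ref{main}) is odd in $u$, the even and the odd parts of $\rho$ are conserved separately.
We conclude that \emph{the odd part is linear in the fields, and the even part is determined by its
quadratic part.}

The quadratic terms of the conservation law give $\pp_tL=[D^3,L]$. This equation is solved by every
polynomial in $D$ and $\Gamma=x+3tD^2$ (compare \cite{PS}). Our $L$ is polynomial in $x$, and such a
solution is fixed by its value at $t=0$, because its top coefficient in $x$ is independent of $t$.
Therefore
\begin{equation}
L=\sum_j\Gamma^jF_j(D)
\label{L}
\end{equation}
with matrix polynomials $F_j$. The explicit derivatives $\pp_x$ and $\pp_t$ map conserved densities
to conserved densities. If $L$ is free of $\Gamma$, then $\pp_x\rho$ and $\pp_t\rho$ are trivial, so
that $G$, and with it $\rho$, may be taken free of $x,t$. We treat this case first.
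The group $U(N)$ also acts on the conserved densities. It splits the quadratic forms into mutually
inequivalent irreducible types: the invariant, the traceless part of $u_j^*u_k$, the symmetric and
the antisymmetric parts of $u_ju_k$, and the conjugates of the last two. Each type can therefore be
studied separately, through any one of its members.

For a density of homogeneous degree, substitute for $u$ and $u^*$ independent sums of waves
$e^{\xi_jx}$ and $e^{\eta_jx}$ with vector amplitudes. The term which is linear in every amplitude
defines a polynomial in the frequencies, the symbol of the density. Put
$\Omega_1=\sum\xi_j+\sum\eta_j$ and $\Omega_3=\sum\xi_j^3+\sum\eta_j^3$. The operator $D$ multiplies
the symbol by $\Omega_1$, and a density is trivial exactly when its symbol vanishes on $\Omega_1=0$
\cite{GD}. The linear part of $D_t$ multiplies the symbol by $\Omega_3$. The nonlinear part replaces
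one wave by three, with the vertex factors
\[
T(\xi_1,\xi_2,\eta_2)=a\xi_1+b\xi_2+c\eta_2+d,\qquad
\bar T(\eta_1,\eta_2,\xi_2)=a^*\eta_1+b^*\eta_2+c^*\xi_2+d^*
\]
for $u$ and $u^*$ respectively. Here the two waves with index 2 are contracted with each other.
For a conserved density, \emph{the nonlinear contribution must vanish in each degree on the resonant
set} $\Omega_1=\Omega_3=0$. Unless stated otherwise, $\Omega_1=0$ is understood.

Consider an invariant density with quadratic part $u^\dagger f(D)u$, $f\neq0$. Its quartic symbol is
a sum over the two ways of contracting the $u$'s with the $u^*$'s. Let
$\pi(\xi_1,\eta_1|\xi_2,\eta_2)$ be the coefficient of the contraction of $\xi_1$ with $\eta_1$ and
$\xi_2$ with $\eta_2$. The quartic terms of the conservation law are
\begin{equation}
\Omega_3\,\pi+R=0,\qquad
R=r(\xi_1,\eta_1|\xi_2,\eta_2)+r(\xi_2,\eta_2|\xi_1,\eta_1),
\label{quartic}
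\end{equation}
where
\begin{equation}
r(\xi_1,\eta_1|\xi_2,\eta_2)=f(\xi_1+\xi_2+\eta_2)\,T(\xi_1,\xi_2,\eta_2)
+f(\xi_1)\,\bar T(\eta_1,\eta_2,\xi_2).
\label{r}
\end{equation}
For $N\ge2$ this holds because the two contractions are independent. For $N=1$, the convention $a=b$
makes their contributions equal, and Eq.~(\ref{quartic}) holds with $2\pi$ as the full symbol.
Since $\Omega_3=3(\xi_1+\xi_2)(\xi_1+\eta_1)(\xi_1+\eta_2)$, the resonant set consists of three planes.
On them $r$ takes the values
\begin{align}
r_1(p,q)&=r(p,-p|q,-q)=f(p)\left[2ip\,\im a+2iq\,\im(b-c)+2\re d\right],\nonumber\\
r_2(p,q)&=r(p,-q|q,-p)=f(q)[(a-c)p+bq+d]-f(p)[b^*p+(a^*-c^*)q-d^*],\label{planes}\\
r_3(p,q)&=r(p,q|-p,-q)=f(-q)[(a-b)p-cq+d]+f(p)[(a^*-b^*)q-c^*p+d^*].\nonumber
\end{align}
The condition $r_1(p,q)+r_1(q,p)=0$ at $p=q$ gives $\im(a+b-c)=\re d=0$. This condition and
$r_2(p,q)+r_2(q,p)=0$ then reduce to
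\[
(\im a)(p-q)[f(p)-f(q)]=0,\qquad(\im b)(p-q)[f(p)-f(q)]=0 .
\]
A nonconstant $f$ thus requires couplings of real type, which we assume in the analysis of the table.
Write $f=f_e+f_o$ for the even and odd parts. The third condition, $r_3(p,q)+r_3(-p,-q)=0$, becomes
\[
(a-b)[qf_o(p)-pf_o(q)]+[cqf_o(q)+df_e(q)]-[cpf_o(p)+df_e(p)]=0 .
\]
Separating the parts odd and even in $p$, we find
\begin{equation}
a=b\ \mbox{ or }\ \deg f_o\le1,\qquad\mbox{and}\qquad c\,\xi f_o+d\,f_e=\mbox{const}.
\label{four}
\end{equation}
We shall also need $\pi$ on the first plane. At the point $(p,w_1-p|q,w_2-q)$, to first order in
independent $w_1,w_2$, we have
\begin{gather}
\Omega_3=3p^2w_1+3q^2w_2,\qquad R=X(p,q)w_1+X(q,p)w_2,\label{near}\\
X(p,q)=af(p)+(b+c)f(q)+f'(q)[aq+(b-c)p+d].\nonumber
\end{gather}
Setting $w_2=-w_1$ gives
\begin{equation}
3(p^2-q^2)\,\pi(p,-p|q,-q)=X(q,p)-X(p,q).
\label{pi1}
\end{equation}

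The conditions (\ref{four}) still allow polynomials of arbitrarily high degree, so we go on to six
waves. An invariant density restricts, on $u=(u_1,0,\dots,0)$, to a conserved density of the
single-mode equation with the same $f$. For this equation we write the quartic symbol as
$P(\xi_1,\xi_2;\eta_1,\eta_2)$. Its vertices are $\alpha(\xi_1+\xi_2)+2c\eta+2d$ and
$\alpha(\eta_1+\eta_2)+2c\xi-2d$. The nonlinear contribution $W$ of degree six is the sum, over the
eighteen ways of merging three waves into one, of the vertex times $P$.

Suppose first that $d\ne0$. After subtracting a constant from $f$, Eq.~(\ref{four}) says that
$f=(c\xi-d)h(\xi)$ with $h$ odd. Let $P_1(K)=P(K,0;-K,0)$ and $P_2(K)=P(0,0;K,-K)$. Then
\begin{align*}
3K^2P_1&=c(\alpha+2c)Kh+(\alpha K+2d)(cK-d)h'+d\,h'(0)[(\alpha-2c)K+2d],\\
3K^2P_2&=2\alpha cKh+2(c^2K^2-d^2)h'+2d^2h'(0),
\end{align*}
where $h=h(K)$. The first formula is Eq.~(\ref{pi1}) with $a=b=\alpha/2$. The second is the limit
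$s\to0$ of Eq.~(\ref{quartic}) at $\xi_1=\xi_2=s/2$, $\eta_{1,2}=\pm K-s/2$, where
$\Omega_3=-3sK^2$. At the resonant point $\xi=(0,0,0)$, $\eta=(K,-K,0)$ we obtain
\begin{align}
W&=6\Big[\sum_\pm(d\pm cK)P_1(\pm K)-dP_2(K)-dP_2(0)\Big]\nonumber\\
&=\frac{4d}{K^2}\left[2c^2Kh+(c^2K^2-d^2)h'+d^2h'(0)\right]+\mbox{const}.
\label{Wd}
\end{align}
This must vanish for all $K$. Let $h$ have degree $m$ and leading coefficient one. If $c\ne0$ and
$m\ge3$, the leading term of $W$ is $4(m+2)dc^2K^{m-1}$. If $c=0$ and $m\ge5$, it is $-4md^3K^{m-3}$.
Hence $m\le1$ for $c\ne0$, and $m\le3$ for $c=0$. By Eq.~(\ref{four}), $m=3$ also requires $a=b$.
For $d\ne0$, therefore, only the polynomials in the last two rows of the table can be admissible.

Suppose next that $d=0$. The equation is then scale invariant, and it suffices to take $f=\xi^n$.
For odd $n$, Eq.~(\ref{four}) requires $c=0$, and also $a=b$ if $n\ge3$. It remains to consider even
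$n\ge4$, for which we expand $\pi$ with two frequencies large. Put $s=p+q$, $\delta=p-q$ and
$k_\pm=\pm K-s/2$. For the four frequencies $k_+,k_-,p,q$ we have $\Omega_3=-3s(K^2-\delta^2/4)$.
In each of the three arrangements below, Eq.~(\ref{r}) gives
\[
R=(K+s/2)^n(\ell K+m_+)+(K-s/2)^n(-\ell K+m_-)+O(K),
\]
where the triple $\big(\ell,\,(m_++m_-)/s,\,(m_+-m_-)/\delta\big)$ equals $(a,\,b+c-a,\,b-c)$,
$(b,\,a+c-b,\,a-c)$ and $(c,\,a+b-c,\,b-a)$ respectively. Up to $O(K^{n-4})$, it follows that
\begin{equation}
\begin{array}{ll}
3\pi(k_+,k_-|p,q)=AK^{n-2}+\frac n2(b-c)\delta K^{n-3},\quad & A=(n-1)a+b+c,\\[1mm]
3\pi(k_+,q|p,k_-)=BK^{n-2}+\frac n2(a-c)\delta K^{n-3}, & B=a+(n-1)b+c,\\[1mm]
3\pi(p,k_+|q,k_-)=CK^{n-2}+\frac n2(b-a)\delta K^{n-3}, & C=a+b+(n-1)c .
\end{array}
\label{ABC}
\end{equation}
Since $\pi$ is a polynomial, these expansions hold at $s=0$ as well. Adding the two contractions, we
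get for a single mode, to the same accuracy,
\begin{align*}
3P(k_+,p;k_-,q)&=(n\alpha+2c)K^{n-2}+\tfrac n2(\alpha-2c)\delta K^{n-3},\\
3P(p,q;k_+,k_-)&=2CK^{n-2}.
\end{align*}

Now take the resonant point $\xi=(0,0,\zeta)$, $\eta=(K,-K,-\zeta)$. For a single mode, the terms
containing $P(0,0;K,-K)$ cancel. Apart from a term independent of $K$, the others give
\begin{align*}
W=\sum_\pm\Big\{&\pm2cK\,P(\pm K,\zeta;\mp K,-\zeta)
+2(\alpha\zeta\pm2cK)\,P(\zeta\pm K,0;\mp K,-\zeta)\\
&+2\alpha(\pm K-\zeta)\,P(0,\zeta;\pm K-\zeta,\mp K)\Big\}-2c\zeta\,P(\zeta,-\zeta;K,-K).
\end{align*}
For the upper sign, the expansions apply to the second and the third term with $K$ replaced by
$K+\zeta/2$ and $K-\zeta/2$, and the sum over signs doubles the part even in $K$. The four terms
contribute to the coefficient of $\frac43\zeta K^{n-2}$, in order,
\[
nc(\alpha-2c),\qquad[\alpha+(n-2)c](n\alpha+2c)+nc(\alpha-2c),\qquad-n\alpha C,\qquad-cC .
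\]
With $C=\alpha+(n-1)c$, their sum is $(n+1)c(\alpha-3c)$. Thus, for every even $n\ge4$,
\begin{equation}
c\,(a+b-3c)=0 .
\label{c1}
\end{equation}
This completes the necessity of the table for $N=1$.

For $N\ge2$ there are two more conditions. The first comes from restricting to
$u=(\phi_1,\phi_2,0,\dots,0)$ with real $\phi_1,\phi_2$. The combination $\phi_1+i\phi_2$ obeys the
single-mode equation with $\alpha$ replaced by $a+(b+c)/2$ and $c$ by $(b+c)/2$. Since $n$ is even,
the restricted density again has $f=\xi^n$. Applying Eq.~(\ref{c1}) to it, we obtain
\begin{equation}
(b+c)(a-b-c)=0 .
\label{c2}
\end{equation}
For the second, let $w_j=\xi_j+\eta_j$. The coefficient of the contraction of each $\xi_j$ with
$\eta_j$ in the nonlinear contribution of degree six is
\begin{equation}
{\cal W}=\sum_{(i,j,k)}\Big[\pi(\xi_i+w_j,\eta_i|\xi_k,\eta_k)\,T(\xi_i,\xi_j,\eta_j)
+\pi(\xi_i,\eta_i+w_j|\xi_k,\eta_k)\,\bar T(\eta_i,\eta_j,\xi_j)\Big],
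\label{six}
\end{equation}
summed over the permutations of $(1,2,3)$. Choose the pairs $(0,K)$, $(0,-K)$, $(\zeta,-\zeta)$, with
the first two polarized along the first axis and the third along the second. Only two contractions
survive, and they are equal, so that ${\cal W}$ must vanish. The terms with $j=3$ cancel, as do those
containing $\pi(0,0|\zeta,-\zeta)$. Hence ${\cal W}$ is twice the part even in $K$ of
\[
cK\,\pi(K,-K|\zeta,-\zeta)+(a\zeta+cK)\,\pi(\zeta+K,-\zeta|0,-K)
+(bK-a\zeta)\,\pi(\zeta,K-\zeta|0,-K).
\]
By Eq.~(\ref{ABC}), the coefficient of $\frac23\zeta K^{n-2}$ in ${\cal W}$ is
\[
nc(b-c)+a(B-C)+\tfrac{n-2}{2}(cB-bC)+\tfrac n2\left[c(a-c)-b(a-b)\right].
\]
Using $B-C=(n-2)(b-c)$ and $cB-bC=-(b-c)(a+b+c)$, we arrive at
\begin{equation}
(b-c)\left[(n+1)c+b-a\right]=0 .
\label{c3}
\end{equation}
If $c=0$, this gives $a=b$ or $b=0$, which are the Hirota and the vector mKdV rows. If $c\ne0$,
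Eqs.~(\ref{c1}) and (\ref{c2}) leave only $a=2b=2c$, which is the Sasa-Satsuma row, and
$a=4c$, $b=-c$. In the latter case Eq.~(\ref{c3}) becomes $(n-4)c^2=0$, so that $n=4$.
We have shown that no polynomial outside the table is admissible.

We next verify that every entry of the table occurs. The nonlinear part of $D_t|u|^2$ is
\[
|u|^2\left[(a+b+c^*)u^\dagger u_x+\mbox{c.c.}\right]+2(\re d)|u|^4 ,
\]
which is trivial when $\im(a+b-c)=\re d=0$. For real type it equals $(a+b+c)|u|^2D|u|^2$, so that the
nonlinear part of $D_t|u|^{2k}$ is trivial for every $k$. With
$\Delta=\eta_1^2+\eta_2^2-\xi_1^2-\xi_2^2$, Eq.~(\ref{r}) gives $R=c\Delta$ for $f=\xi$, and
$R=d\Delta-\frac13(a+b+c)\Omega_3$ for $f=\xi^2$. Consequently $cH+d\,u^\dagger u_x$ is always
conserved for real type; for $N=1$ this is Laurey's charge. Moreover $H$ is conserved if $d=0$, and
$u^\dagger u_x$ if $c=0$. If $c=0$ and $a=b$, the equation has the Hamiltonian form
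$u_t=\delta\rho/\delta u^*$, $u_t^*=-\delta\rho/\delta u$ with
\[
\rho=u^\dagger u_{xxx}+a|u|^2u^\dagger u_x+\tfrac12d|u|^4 ,
\]
so that $\xi^3$ is admissible.

For the three infinite rows we use a result of Tsuchida and Wadati \cite[Sec.~2.4]{TW}. After a change
of signs, it states that the system for square matrices
\[
Y_t=Y_{xxx}+3(Y_xZY+YZY_x),\qquad Z_t=Z_{xxx}+3(Z_xYZ+ZYZ_x)
\]
has, for every $n\ge0$, a polynomial conserved density with quadratic part $\mathrm{tr}(ZD^nY)$.
The Hirota row is the reduction $Y=u$, $Z=\frac a3u^\dagger$, with the matrices padded by zeros.
The Sasa-Satsuma row is $Y=\phi$, $Z=\frac{2c}3\phi^T$. The vector mKdV row is $Y=\sum\phi_je_j$,
$Z=\frac a6Y$, where $e_je_k+e_ke_j=2\delta_{jk}$. The quadratic part is a nonzero multiple of
$u^\dagger D^nu$, up to a trivial term, for all $n$ in the first case and for even $n$ in the other two.

There remains $f=\xi^4$ in the exceptional row. Here $R$ vanishes on the three planes, so that $\pi$
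is a homogeneous quadratic polynomial. It is invariant under the exchange of the two pairs and under
$\xi\leftrightarrow\eta$. With $\delta_j=\xi_j-\eta_j$, it is therefore a combination of
$\delta_1^2+\delta_2^2$, $\delta_1\delta_2$ and $w_1^2$, and the first two lines of Eq.~(\ref{ABC})
fix it as
\[
3\pi=c\left[3(\delta_1^2+\delta_2^2)-2\delta_1\delta_2-2w_1^2\right].
\]
The vertices in Eq.~(\ref{six}) are $c\,[2w_i\pm(2\delta_i-\delta_j)]$, and thus
\[
\frac{3{\cal W}}{c^2}=\sum_{(i,j,k)}\Big\{4w_i\big[3(\delta_i^2+w_j^2+\delta_k^2)
-2\delta_i\delta_k-2w_k^2\big]+2w_j(2\delta_i-\delta_j)(6\delta_i-2\delta_k)\Big\}.
\]
On $w_1+w_2+w_3=0$, the coefficient of $\delta_1\delta_2$ is $(8-16+12-4)w_3=0$, that of $\delta_1^2$
is $-12w_1$, and the terms without $\delta$ add up to $-4\sum w_j^3$. Since
$4\Omega_3=\sum(w_j^3+3w_j\delta_j^2)$, we get ${\cal W}=-\frac{16}3c^2\Omega_3$. This is cancelled by
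adding $\frac89c^2|u|^6$ to the density, a term which produces no contribution of degree eight.
We conclude that the system
\begin{equation}
u_t=u_{xxx}+4c|u|^2u_x-c\,(u^\dagger u_x-u_x^\dagger u)\,u ,\qquad c\mbox{ real},
\label{exc}
\end{equation}
has the conserved density
\begin{equation}
|u_{xx}|^2-4c|u|^2|u_x|^2-\tfrac23c\,(D|u|^2)^2
+\tfrac43c\,(\im u^\dagger u_x)^2+\tfrac89c^2|u|^6 .
\label{excrho}
\end{equation}
The table is now established.

For the densities which are not invariant, we return to arbitrary complex couplings. The four-wave
conditions will be enough. Take first the quadratic part $u_2^*f(D)u_1$, with $N\ge2$. The terms of
the forms $u_1u_1u_1^*u_2^*$ and $u_1u_2u_2^*u_2^*$ show that, on the resonant set, the function $r$ of
Eq.~(\ref{r}) is odd under $\xi_1\leftrightarrow\xi_2$ and under $\eta_1\leftrightarrow\eta_2$.
In the notation of Eq.~(\ref{planes}), this implies
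\[
r_1(p,q)=-r_2(p,q)=r_1(q,p),\qquad r_3(0,q)=0 .
\]
Let $f$ be nonconstant. The last relation forces $c=0$. The first then shows that $f(p)$ divides the
nonzero polynomial $ap+bq+d$, so that $b=0$, $a\ne0$ and $f$ is proportional to $a\xi+d$. The symmetry
of $r_1$ gives $\im a=\re d=0$. Under these conditions $r=0$ on $\Omega_1=0$, and we obtain (ii).
If $f=1$, the symmetrization of $r$ in $\xi_1,\xi_2$ is
\[
(a+b+c^*)(\xi_1+\xi_2)+2a^*\eta_1+2(b^*+c)\eta_2+4\re d .
\]
Being of degree at most one, it must be a multiple of $\Omega_1$. This is the condition in (i), and it
makes $r=a\Omega_1$, so that the density is conserved.

Take next $\frac12u_1f(D)u_1$ with $f$ even. For $N=1$, the resonant point $\xi=(p,-p,q)$, $\eta=-q$
gives
\[
f(p)[(\alpha-2c)q+2d]+f(q)(d-cq)=0 .
\]
A nonconstant $f$ would force $\alpha=c=d=0$, while a constant $f$ gives $\alpha=3c$, $d=0$. For
$N\ge2$, the terms $u_1u_1u_2u_2^*$ have the symbol
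$f(\xi_1)T(\xi_2,\xi_3,\eta)+f(\xi_2)T(\xi_1,\xi_3,\eta)$. The same resonant point gives $b=c$ and
$d=0$. The point $\xi=(p,q,-p)$, $\eta=-q$ then gives
\[
f(p)[(a-c)q-cp]+f(q)[(a-c)p-cq]=0 .
\]
A nonconstant $f$ would force $c=0$, as one sees at $q=0$, and then $a=0$. A constant $f$ gives $a=2c$.
Conversely, under the condition in (iii), the nonlinear part of $D_t(u_ju_k)$ is $2cD(|u|^2u_ju_k)$.

For $u_2f(D)u_1$ with $f$ odd, the terms $u_1u_2u_2u_2^*$ have the symbol
\[
f(\xi_1)[T(\xi_2,\xi_3,\eta)+T(\xi_3,\xi_2,\eta)]
-f(\xi_2)T(\xi_1,\xi_3,\eta)-f(\xi_3)T(\xi_1,\xi_2,\eta).
\]
At $\xi=(q,p,-p)$, $\eta=-q$ this equals $2f(q)(d-cq)+2bpf(p)$, whence $b=c=d=0$. At $\xi=(p,-p,q)$,
$\eta=-q$ it then equals $a[qf(p)-pf(q)]$, whence $f$ is linear. For $f=\xi$ the two nonlinear terms
of $D_t(u_2Du_1)$ cancel after an integration by parts, and we obtain (iv).

For the linear densities it suffices to consider $g(x,t)u_1$. The linear terms require $g_t=g_{xxx}$.
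The cubic terms must equal $D(\theta|u|^2u_1)$ for some $\theta(x,t)$, which means
$\theta=ag=bg=cg$ and $\theta_x=dg$. With our convention this also covers $N=1$. Since the couplings
do not all vanish, the solutions are exactly those in (v).

Finally, suppose that the operator $L$ in Eq.~(\ref{L}) has degree $m\ge1$ in $\Gamma$. Applying
$\pp_x^m$ and $\pp_x^{m-1}\pp_t$ to the density, we get two conserved densities free of $x,t$, whose
quadratic parts are given by nonzero multiples of $F_m(\xi)$ and $\xi^2F_m(\xi)$. We have just seen that
the non-invariant types allow only polynomials of degree at most one. Hence only the invariant type can
depend on $\Gamma$, and the couplings must be of real type.

Let $m=1$. Then $\rho\simeq x\rho_1+t\rho_2+\rho_3$, where the $\rho_i$ are free of $x,t$, and
$\rho_1,\rho_2$ are conserved with quadratic parts $u^\dagger f(D)u$ and $3u^\dagger D^2f(D)u$.
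Writing $D_t\rho_1=D\sigma$, we see that $\rho$ is conserved only if
$\rho_2-\sigma+D_t\rho_3\simeq0$. We evaluate the quartic part of this relation at $(p,-p|q,-q)$,
where $D_t\rho_3$ does not contribute because $\Omega_3=r_1=0$. Let $\hat\sigma$ and $\hat\rho_2$
be the quartic coefficients defined in the same way as $\pi$. Off the hyperplane $\Omega_1=0$, the
equation $D_t\rho_1=D\sigma$ reads $\Omega_3\pi+R=\Omega_1\hat\sigma$. By Eq.~(\ref{near}),
$\hat\sigma=3p^2\pi+X(p,q)=3q^2\pi+X(q,p)$, so that
\[
(p^2-q^2)\hat\sigma=p^2X(q,p)-q^2X(p,q).
\]
On the other hand, $\hat\rho_2$ is given by Eq.~(\ref{pi1}) with $f$ replaced by $3\xi^2f$.
The condition $\hat\sigma=\hat\rho_2$ becomes
\begin{equation}
[f(p)-f(q)]\left[a(p^2+q^2)+2(b-c)pq\right]+2d\,[pf(p)-qf(q)]=0 .
\label{moment}
\end{equation}
If the second bracket is not identically zero, the terms of highest degree show that $f$ is constant,
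and then $d=0$. If it is identically zero, then $d=a=0$ and $b=c\neq0$. This case falls in the last row
of the table, and $f$ is again constant because $\xi^2f$ is admissible. Conversely, for real type and
$d=0$ we have $D_t|u|^2=D\sigma$ with $\sigma\simeq-3H$, so that (vi) is conserved. A density with
$m\ge2$ cannot exist, since $\pp_x^{m-2}\pp_t$ would turn it into one with $m=1$ and with $f$ divisible
by $\xi^2$. This completes the proof.

The statements about Eq.~(\ref{hnls}) follow by inserting $\alpha=2\gamma_4+\gamma_5$,
$c=\gamma_4+\gamma_5$ and $d=i\kappa$ into the two lists. In particular, (iii) and (v) require
$\gamma_5=-\gamma_4/2$ and $\gamma_5=0$, so that neither survives a Raman term. The lists also
complete the comparison made in \cite{KPS}. The second charge constructed there vanishes in the
Sasa-Satsuma case, and the table shows that no $f$ of odd degree is admissible in that case, whatever
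the construction. In the Hirota case with $N=1$, the only charge beyond the hierarchy is (vi), while
the Sasa-Satsuma case has (vi), $\int u^2dx$ and its conjugate. The vector equation of \cite{KPS},
with unit third-order dispersion, is Eq.~(\ref{vhnls}) with $\gamma_1=1$, $\gamma_2=2$, $a=-\beta_1$,
$b=-\beta_2$, $c=0$. For $N\ge2$, it has infinitely many charges exactly when
$(\beta_1,\beta_2)=(-3,-3)$ or $(-6,0)$.

In conclusion, we have found all local conservation laws of the higher-order NSE and of its
$U(N)$-invariant coupled versions. Infinitely many exist only for the Hirota, the Sasa-Satsuma and the
vector mKdV systems, and in every other case there is an explicit finite list. The exceptional
system (\ref{exc}) shows that, for coupled modes, one charge of higher order does not imply a
hierarchy. For $N=1$ it is the Sasa-Satsuma equation, whereas for every $N\ge2$ its only conserved
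densities are the combinations of $|u|^2$, $H$, $x|u|^2-3tH$ and the density (\ref{excrho}).
Our analysis does not cover nonlocal charges, densities with singularities, vanishing third-order
dispersion, or the matrix equations associated with other Hermitian symmetric spaces.

\end{document}
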